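\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\Dt{\partial_t}
\def\Cal{\mathcal}
\def\eb{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Strongly damped wave equation]{Non-uniqueness for a strongly damped wave equation with fast growing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strongly damped wave equation with the damping term $|u|^p\partial_tu$ and the defocusing interaction $|u|^qu$ is studied in a bounded three-dimensional domain. Its strong solutions are known to be global and unique, however large $p$ and $q$ are. It is proved that, if $2(q+2)/3<p<q$, then for every time-independent external force, including zero, a dense set of initial data in the energy space gives rise to a continuum of energy solutions. All of them satisfy the energy inequality and are limits of strong solutions. Thus, critical growth exponents do exist for this equation, which answers a question of Kalantarov and Zelik.
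\end{abstract}
\maketitle

\section{Introduction}\label{s0}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. This paper is concerned with the problem
\begin{equation}\label{0.1}
\begin{cases}
\Dt^2u+f(u)\Dt u-\gamma\Dt\Dx u-\Dx u+g(u)=h,\ \ u\big|_{\partial\Omega}=0,\\
\xi_u\big|_{t=0}=\xi_0,\ \ \ \xi_u:=(u,\Dt u),
\end{cases}
\end{equation}
where $\gamma>0$, the force $h\in L^2(\Omega)$ does not depend on time, and
\begin{equation}\label{0.2}
f(u)=|u|^p,\qquad g(u)=|u|^qu.
\end{equation}
The primitives of $f$ and $g$ vanishing at zero are denoted by $F$ and $G$. Two phase spaces are associated with \eqref{0.1}, the energy space and the space of strong solutions:
$$
\Cal E:=[H^1_0(\Omega)\cap L^{q+2}(\Omega)]\times L^2(\Omega),\qquad
\Cal E_1:=[H^2(\Omega)\cap H^1_0(\Omega)]\times H^1_0(\Omega).
$$
By an {\it energy solution} we mean a distributional solution for which $\xi_u:\R_+\to\Cal E$ is weakly continuous and, for all $t\ge0$,
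\begin{equation}\label{0.en}
\mathbb E(\xi_u(t))+\int_0^t\!\!\int_\Omega\big(\gamma|\Nx\Dt u|^2+f(u)|\Dt u|^2\big)\le\mathbb E(\xi_0),\quad
\mathbb E(\xi_u):=\int_\Omega\Big(\frac{|\Dt u|^2+|\Nx u|^2}2+G(u)-hu\Big).
\end{equation}

The equation without the term $f(u)\Dt u$ is well understood. Its strong solutions were constructed by Webb \cite{We} with no restriction on the growth of $g$. For energy solutions, the theory was first developed for $q\le4$, see \cite{CC,PS,PZ} and references therein. Kalantarov and Zelik \cite{KZ09} then showed that this restriction is unnecessary: for every $q$, energy solutions are unique and the associated semigroup has a finite-dimensional attractor. When $g$ vanishes instead of $f$, integration in time gives an equation with monotone damping, and again no critical exponent appears, see the introduction of \cite{KZ15}.

Much less is known if both nonlinearities are present. Khanmamedov \cite{Kh} established well-posedness in $\Cal E$ and the existence of a global attractor for $p\le4$, $q\le4$. Kalantarov and Zelik \cite{KZ15} treated arbitrary growth exponents in the space $\Cal E_1$. We will use the following part of their result \cite[Propositions 2.2 and 2.3]{KZ15}, which applies to \eqref{0.2} for all $p,q>1$: for every $\xi_0\in\Cal E_1$, there is a unique {\it strong solution} $\xi_u\in C(\R_+,\Cal E_1)$, it satisfies $\Dt u\in L^2_{loc}(\R_+,H^2)$, and $\xi_u(t)\in H^1_0\times L^2$ depends continuously on $\xi_0\in\Cal E_1$. They left open the question of whether critical exponents exist at the level of energy solutions. The results above suggest that they do not. Our main theorem shows that they do.

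\begin{theorem}\label{Th0.main}
Let $\gamma>0$ and $h\in L^2(\Omega)$ be arbitrary, and let $f$ and $g$ be given by \eqref{0.2} with
\begin{equation}\label{0.3}
\frac{2(q+2)}3<p<q.
\end{equation}
Then there is a dense set of initial data $\xi_0\in\Cal E$ with the following property. For every $\tau>0$, problem \eqref{0.1} has a continuum of global energy solutions which are pairwise different on $[0,\tau]$. Each of them is the limit in $C_{loc}(\R_+,L^2(\Omega))$ of strong solutions whose initial data converge to $\xi_0$ strongly in $\Cal E$.
\end{theorem}

The proof is completed in Section \ref{s5}.

Region \eqref{0.3} is an infinite wedge with the vertex at $p=q=4$. Hence the number $4$ in the condition $\max\{p,q\}\le4$ of \cite{Kh} cannot be increased. The theorem also shows that the solution map of \cite{KZ15} has no continuous extension to any open subset of $\Cal E$, even as a map into distributions on $(0,\tau)\times\Omega$. So neither the energy inequality nor approximation by strong solutions selects a solution. A polynomial example is
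$$
\Dt^2u+u^{10}\Dt u-\Dt\Dx u-\Dx u+u^{13}=0.
$$
Here the damping is non-negative and the energy is a strictly convex Lyapunov function.

Let us explain the mechanism. At large amplitudes and small scales, \eqref{0.1} is governed by the operator
\begin{equation}\label{0.Q}
\Cal Q(u):=\Dt\big(-\Dx u+F(u)\big)+g(u).
\end{equation}
This operator has a scaling symmetry which preserves the function $|x|^{-2/p}$. The first inequality in \eqref{0.3} says that such a singularity has finite energy, and the second says that smaller scales evolve faster. In the linearization of \eqref{0.Q} on a function $U$, the quantity $\mu=(-\Dx+f(U))W$ behaves as an electric charge. The coefficient $f(U)$ screens it, while $g'(U)$ connects it to the ground. By alternating the two operations, as in an electrophorus, one charge can be made to induce an arbitrarily large one. In Section \ref{s1}, this gives a linearly unstable, discretely self-similar function $U$.

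The function $U$ solves the equation only with a singular time-dependent force. In Section \ref{s2}, we produce this force from the initial data, as the combined effect of many tall and thin bumps which relax at different rates. Their total capacity is small, so they do not affect the linearization. Section \ref{s3} assembles approximate solutions of \eqref{0.1}, and Sections \ref{s4} and \ref{s5} show that exact solutions follow them with arbitrarily prescribed small unstable components.

The idea of deriving non-uniqueness from an unstable self-similar solution is due to Jia and \v Sver\'ak \cite{JS}. It was realized for the forced Euler and Navier--Stokes equations in \cite{Vi,ABC} and for the focusing heat equation in \cite{GHLL}. Initial data whose small scales drive the larger ones are used for the Navier--Stokes equations in \cite{CP}, see also \cite{HQSZ}. That inclusions of small capacity are invisible is familiar from homogenization \cite{CM}. Our error estimate combines the relative entropy method \cite{Da} with the observation from \cite{KZ09} that an $L^1$-bound of the nonlinear terms controls the velocity.

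\section{Linear instability}\label{s1}

In this section, we construct the unstable function $U$. We first fix the notation for the rest of the paper. After a dilation and a shift of $x$, we may assume that $0\in\Omega$ and that the equation reads
\begin{equation}\label{1.eq}
\Cal N(u):=\Dt^2u-\Dt\Dx u-c\Dx u+N(u)-h=0,\qquad N(u):=f(u)\Dt u+g(u),\quad c:=1/\gamma.
\end{equation}
We set
$$
\nu:=q-p,\quad \kappa:=\frac p{2\nu},\quad \beta:=\frac{p-4}{2\nu},\quad m:=\frac q{\nu+1},\quad \sigma:=\frac{q+2}{q+1}.
$$
Assumption \eqref{0.3} gives
\begin{equation}\label{1.exp}
4<p<q<\tfrac32p-2,\qquad \kappa>\beta>1,\qquad 3<m<p,\qquad \tfrac{p-1}q+\tfrac1m=1.
\end{equation}
Let $T:=4^{1/\kappa}$. For $j\in\mathbb Z$, let
$$
t_j:=T^{-j},\quad r_j:=t_j^\kappa=4^{-j},\quad A_j:=\{r_j\le|x|<4r_j\},\quad \phi_{(j)}(t,x):=t_j^{-1/\nu}\phi(t/t_j,x/r_j).
$$
Note that $t_j^{-1/\nu}=r_j^{-2/p}$. We call $\phi$ the function $\phi_{(j)}$ written {\it in the $j$-th variables}. Forces are rescaled with the factor $t_j^{-(q+1)/\nu}$ in place of $t_j^{-1/\nu}$. In the $j$-th variables, the operator $\Cal N+h$ becomes
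\begin{equation}\label{1.resc}
\Cal Q+t_j^{2\kappa-1}\Dt^2-ct_j\Dx.
\end{equation}
The passage from $\phi$ to $\phi_{(j)}$ multiplies $\int|\Nx\phi|^2dx$, $\int|\phi|^{p+2}dx$ and $\iint|\phi|^{q+2}dx\,dt$ by $t_j^\beta$. It multiplies $\int|\phi|^qdx$ and $\int|\Dt\phi|^mdx$ by $r_j^{3-2q/p}$. Finally, $\Sigma:=\{2<|x|<3\}$, the space $\dot H^1$ consists of $W\in L^6(\R^3)$ with $\Nx W\in L^2$, and $\zeta:\R_+\to[0,1]$ is a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

Let $U_0(t,x)$ be bounded, radial in $x$ and compactly supported in $(1,T)\times\Sigma$. The linearization of $\Cal Q$ on $U_0$ is
\begin{equation}\label{1.lin}
\Dt\mu=-g'(U_0)W,\qquad \mu=(-\Dx+f(U_0))W,\qquad t\in[1,T],\ \ x\in\R^3.
\end{equation}
This is a linear ODE for $\mu$ in $(\dot H^1)^*$ with bounded coefficients, and it preserves the decomposition into spherical harmonics. The increment $W'(t):=W(t)-W(1)$ solves
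$$
(-\Dx+f(U_0))W'+\int_1^tg'(U_0)W'\,ds=-f(U_0)W(1)-\int_1^tg'(U_0)W(1)\,ds.
$$
Therefore, it is harmonic outside $\Sigma$, depends only on the restriction of $W(1)$ to $\Sigma$, and satisfies
\begin{equation}\label{1.inc}
\|\Nx(W(t)-W(1))\|_{L^2}\le C\|W(1)\|_{L^2(\Sigma)}.
\end{equation}
Let $Y$ run through an $L^2(S^2)$-orthonormal basis of real homogeneous harmonic polynomials, and let $l$ be the degree of $Y$. If $W(1)=Y|x|^{-2l-1}$ for $|x|>1$, then $W(T)=\Gamma_lY|x|^{-2l-1}$ for $|x|>3$ with some $\Gamma_l\in\R$. By \eqref{1.inc}, $|\Gamma_l-1|\le C(3/2)^l$. Taking the change of scale into account, we define the multipliers
$$
\lambda_l:=4^{2/p-l-1}\Gamma_l.
$$
They tend to zero as $l\to\infty$.

\begin{lemma}\label{Lem1.gain}
There exists a radial $U_0\in C_0^\infty((1,T)\times\Sigma)$ such that $|\lambda_0|>1$ and $|\lambda_l|\ne1$ for all $l$.
\end{lemma}
\begin{proof}
Let $\mu(1)$ be a smooth radial charge of total mass one in the unit ball. Then $\Gamma_0$ is the total mass of $\mu(T)$. We begin with one elementary step.

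Let $2\le\rho'<\rho''\le3$. Suppose that at some moment $\mu=\mu_0$ is radial, integrable and compactly supported, has mass one in $\{|x|\le\rho'\}$, and vanishes in the shell $\{\rho'<|x|<\rho''\}$. We claim that a suitable $U_0$ supported in this shell adds to it a mass less than $-1/2$ in an arbitrarily short time $\tau$.

Fix $\rho'<\rho_1<\rho_2<\rho''$ and $a,b>0$. Let $U_0=\tau^{-2/\nu}$ on a thin shell $S_1$ around $\{|x|=\rho_1\}$, let $U_0=\tau^{-1/(2\nu)}$ on a thin shell $S_2$ around $\{|x|=\rho_2\}$, and let $U_0=0$ elsewhere. The widths are determined by $\tau\int_{S_1}g'(U_0)=b$ and $\int_{S_2}f(U_0)=a$, and they tend to zero with $\tau$. We have $\int_{S_1}f(U_0)=O(\tau)$ and $\tau\int_{S_2}g'(U_0)=O(\tau^{1/2})$. Hence
$$
\tau g'(U_0)\rightharpoonup b\delta_1,\qquad f(U_0)\rightharpoonup a\delta_2\qquad\text{as }\tau\to0,
$$
where $\delta_i$ is the uniform probability measure on $\{|x|=\rho_i\}$.

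Rescale the time interval to $s\in[0,1]$. By the maximum principle and Newton's theorem, $4\pi|x||W|\le\|\mu\|_{L^1}$, and the same holds for $\partial_sW$ and $\partial_s\mu$. By the Gronwall inequality, $\mu$, $\partial_s\mu$ and $\Dx W$ are bounded in $L^1$ uniformly in $\tau$. Thus, the radial functions $W$ are uniformly Lipschitz on $[0,1]\times\Sigma$, and we may pass to the limit. The limit charge is $\mu_0+z(s)\delta_1$, where $z(0)=0$, $z'=-bW(\rho_1)$ and
$$
4\pi\big(W(\rho_1)-W(\rho_2)\big)=(1+z)\Big(\frac1{\rho_1}-\frac1{\rho_2}\Big),\qquad
\Big(4\pi+\frac a{\rho_2}\Big)W(\rho_2)=\frac{1+z}{\rho_2}+\int_{|x|\ge\rho''}\frac{\mu_0}{|x|}\,dx.
$$
So $W(\rho_1)=c_1(1+z)+c_2$, where $c_1$ is bounded below by a positive number and $c_2\to0$ as $a\to\infty$. Taking $a$ large and then $b$ large, we get $z(1)<-3/4$. The claim follows for small $\tau$.

We now divide $\Sigma$ into twelve concentric shells and apply this step to each of them, from the outermost to the innermost. The charge does not change where $U_0=0$, so the assumption of the step holds every time. This gives a step function $U_0$ with $\Gamma_0<-5$, and hence $|\lambda_0|>1$. When $U_0$ is mollified, the coefficients of the ODE \eqref{1.lin} stay bounded and converge strongly for almost every $t$. Therefore, we may take $U_0$ smooth.

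Finally, replace $U_0$ by $sU_0$. Each $\lambda_l$ is a real analytic function of $s>0$ and tends to $4^{2/p-l-1}\in(0,1)$ as $s\to0$. Hence only countably many $s$ satisfy $|\lambda_l(s)|=1$ for some $l$. Any other $s$ close enough to $1$ gives the required function.
\end{proof}

From now on, $U_0$ is fixed. Let $\Cal Y$ be the finite non-empty set of those $Y$ for which $|\lambda_l|>1$, and let $\Lambda$ be the diagonal operator in $\R^{\Cal Y}$ with the entries $\lambda_l$. Fix $\psi\in C_0^\infty(1,2)$ with $\int\psi(r)r\,dr=1$. The {\it unstable coordinates} of a function $w$ at time $t_j$ are
\begin{equation}\label{1.coord}
\alpha_j(w):=(\alpha_{j,Y}(w))_{Y\in\Cal Y},\qquad \alpha_{j,Y}(w):=t_j^{1/\nu}\int w(t_j,r_jx)\,\psi(|x|)Y(x)\,dx.
\end{equation}
If $w(t_j)\in\dot H^1$ is harmonic for $|x|>r_j$, then $\alpha_{j,Y}(w)$ is the coefficient of $Y|x|^{-2l-1}$ in its expansion in the $j$-th variables. For $\alpha\in\R^{\Cal Y}$, we put
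$$
\phi^\alpha(x):=(1-\zeta(|x|))\sum_{Y\in\Cal Y}\alpha_YY(x)|x|^{-2l-1}.
$$

\begin{proposition}\label{Prop1.lin}
Let $n\in\{0,1,\dots,\infty\}$, $t_\infty:=0$ and $U:=\sum_{0\le j\le n}(U_0)_{(j)}$. Let $W:[0,T]\to\dot H^1$ be measurable and satisfy $\|\Nx W(t)\|^2_{L^2}=O((t+t_n)^\beta)$ and
\begin{equation}\label{1.int}
(-\Dx+f(U(t)))W(t)+\int_0^tg'(U)W\,ds=-\Dx W(0),\qquad t\in[0,T].
\end{equation}
If $n<\infty$, assume also that $W(0)=\phi^\alpha_{(n)}$ for some $\alpha$. Then
$$
\alpha_{-1}(W)=\Lambda\alpha_0(W),\qquad \|\Nx W(t)\|_{L^2}^2\le C_0|\alpha_0(W)|^2(t+t_n)^\beta,
$$
where $C_0$ is independent of $n$ and $W$. If $n<\infty$, then also $\alpha_n(W)=\alpha$.
\end{proposition}
\begin{proof}
By \eqref{1.int}, $W(t_j)$ is harmonic for $|x|>r_j$ whenever $j\le n$. On $[t_j,t_{j-1}]$, equation \eqref{1.int} is a rescaled copy of \eqref{1.lin}. Hence $\alpha_{j-1,Y}=\lambda_l\alpha_{j,Y}$ for all $Y$ and $0\le j\le n$.

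The coefficients with $Y\notin\Cal Y$ vanish. For $n<\infty$, this holds because $W(t)=W(0)$ for $t\le t_n$, which also gives $\alpha_n(W)=\alpha$. For $n=\infty$, it holds because $\alpha_{j,Y}$ is bounded as $j\to\infty$ and $|\lambda_l|<1$. Since $|\alpha_j|\le|\alpha_0|$, estimate \eqref{1.inc} gives $\|\Nx(W(t)-W(t_j))\|_{L^2}\le C|\alpha_0|t_j^{\beta/2}$ on $[t_j,t_{j-1}]$. Moreover, $\|\Nx W(0)\|_{L^2}\le C|\alpha_0|t_n^{\beta/2}$. It remains to sum over $j$.
\end{proof}

\section{Removing the external force}\label{s2}

The aim of this section is to cancel the force $H:=\Cal Q(U_0)$ by a cloud of freely evolving bumps. A single bump is the radial solution $B(t,r)$, $r=|x|$, of the problem
\begin{equation}\label{2.B}
\Dt(-\Dx B+\varsigma F(B))+g(B)=0\ \text{ in }\R^3,\qquad B(0)=(1+r^2)^{-1/2},
\end{equation}
with a parameter $\varsigma\in[0,1]$. A bump remains in the solution long after it has done its work, so we need estimates which are uniform in time. Let $\Cal X$ be the space of continuous radial functions with the norm $\sup(1+r)|B|$.

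\begin{lemma}\label{Lem2.bump}
Problem \eqref{2.B} has a solution $B\in C^2(\R_+,\Cal X)$ which depends continuously on $\varsigma$. Uniformly in $t\ge0$ and $\varsigma$, the functions $B$ and $v:=\Dt B$ satisfy
\begin{gather}
\int_0^\infty|B|^{q+2}(r+r^3)\,dr\le C,\qquad \int_0^\infty v(s,r)^2\,ds\le\frac C{r(1+r)},\label{2.1}\\
(1+r)|v|+r^2|\partial_rv|+|\Dt v|+\|\Dx v\|_{L^\sigma}\le C.\label{2.2}
\end{gather}
\end{lemma}
\begin{proof}
We write \eqref{2.B} as the ODE $\Dt B=-(-\Dx+\varsigma f(B))^{-1}g(B)$. The operator $(-\Dx)^{-1}f(B)$ is compact in $\Cal X$, and $1+\varsigma(-\Dx)^{-1}f(B)$ is injective by the maximum principle. Thus, the right-hand side is a $C^1$-function of $(B,\varsigma)$ with values in $\Cal X$, and a local solution exists.

Since $\partial_r^2(rv)=rg(B)+\varsigma rf(B)v$, for a weight $\omega(r)\ge0$ we have
$$
\frac d{dt}\int_0^\infty\omega G(B)r^2\,dr\le\int_0^\infty\omega\, rv\,\partial_r^2(rv)\,dr.
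$$
For $\omega=1/r$, the right-hand side equals $-\int r(\partial_rv)^2dr-\frac12v(t,0)^2$. For $\omega=\min\{r,\ell\}$, it equals $-\int\omega(\partial_r(rv))^2dr-\frac12\ell^2v(t,\ell)^2$, and the initial value of the weighted integral is at most $C\min\{1,\ell\}$. As $\ell>0$ is arbitrary, this proves \eqref{2.1}.

By \eqref{2.1} and the H\"older inequality, $\int|B|^{q+1}(r+r^2)\,dr\le C$. Consequently,
$$
|v|\le(-\Dx)^{-1}|g(B)|=\int_0^\infty\frac{|g(B(t,s))|s^2}{\max\{r,s\}}\,ds\le\frac C{1+r},
$$
and the solution is global. By the Young inequality, the functions $f(B)v$, $g'(B)v$ and $f'(B)v^2$ are bounded by $C(|B|^{q+1}+(1+r)^{-m})$, where $m>3$. The remaining estimates now follow from the equations
$$
\Dx v=g(B)+\varsigma f(B)v,\qquad (-\Dx+\varsigma f(B))\Dt v=-g'(B)v-\varsigma f'(B)v^2.\qedhere
$$
\end{proof}

For $\varsigma=0$, we define the flux of the bump by $\Psi(t):=\int_0^\infty g(B)r^2\,dr$. It is a bounded $C^1$-function and $\Psi(0)>0$. It is $C^\infty$ near $t=0$, because the ODE is smooth on the open set $\{\inf(1+r)B>0\}\subset\Cal X$. Since $rv\to-\Psi$ as $r\to\infty$, estimate \eqref{2.1} and the Fatou lemma give $\Psi\in L^2(\R_+)$. Finally, by the continuous dependence on $\varsigma$,
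\begin{equation}\label{2.flux}
r^2\partial_rv(t,r)=\int_0^r(g(B)+\varsigma f(B)v)s^2\,ds\to\Psi(t)\quad\text{as }r\to\infty,\ \varsigma\to0,
\end{equation}
uniformly on bounded time intervals. The next lemma is a variant of Wiener's theorem on translates \cite{Wi}.

\begin{lemma}\label{Lem2.wiener}
The force $H$ can be approximated in $L^\sigma(\R_+\times\Sigma,\,t^{-\beta}dt\,dx)$ by finite sums
\begin{equation}\label{2.H}
\tilde H(t,x)=\sum_{i=1}^Lc_i1_{\Pi_i}(x)\Psi(t/\tau_i),\qquad c_i\ne0,\ \ \tau_i>0,
\end{equation}
where $\Pi_i\subset\Sigma$ are cubes and $\tilde H=O(\min\{1,t\}^\beta)$.
\end{lemma}
\begin{proof}
Let $(D\Psi)(t):=\Psi(2t)$ and $\Psi_*:=\prod_{0\le i\le\beta}(D-2^i)\Psi$. The factor $D-2^i$ removes the $i$-th Taylor coefficient at zero, so $\Psi_*=O(\min\{1,t\}^\beta)$. Each factor is injective in $L^2(\R_+)$, where $\|D\|=2^{-1/2}$. Hence $\Psi_*\not\equiv0$.

It suffices to show that the dilates of $\Psi_*$ span a dense subspace of $L^\sigma(t^{-\beta}dt)$. Equivalently, the translates of $V(s):=e^{(1-\beta)s/\sigma}\Psi_*(e^s)$ should span a dense subspace of $L^\sigma(\R)$. Since $\beta>1$, the function $V$ decays exponentially in both directions. So its Fourier transform is analytic near $\R$ and has a discrete set of real zeros. If $\phi\in L^{q+2}(\R)$ annihilates all translates of $V$, then $\hat\phi$ has discrete support. For any $\omega$ with $\hat\omega\in C_0^\infty$, the function $\phi*\omega$ is then a finite sum of terms $s^ke^{i\lambda s}$, $\lambda\in\R$, and belongs to $L^{q+2}$. Therefore, it vanishes, and $\phi=0$.
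\end{proof}

We will use the Kato norm $\|V\|_{\Cal K}:=\|(-\Dx)^{-1}|V|\|_{L^\infty(\R^3)}$. The Schur test, applied to the operator $|V|^{1/2}(-\Dx)^{-1}|V|^{1/2}$, gives
\begin{equation}\label{2.kato}
\int|V|\phi^2\le\|V\|_{\Cal K}\|\Nx\phi\|^2_{L^2},\qquad\phi\in\dot H^1.
\end{equation}

\begin{proposition}\label{Prop2.cloud}
For every $\eb'>0$, there exist a constant $K$ and functions $\Cal B$, $\Cal P$, $E$ on $\R_+\times\R^3$, depending on a small parameter $d>0$ and compactly supported in $x$ in $\{1<|x|<4\}$, with the following properties. Denote
\begin{gather*}
\Cal A:=\Cal B+\Cal P,\qquad J:=|\Cal B|+|\Dt\Cal B|,\qquad\Theta:=\sup_{t\le1}J^q,\qquad\varkappa_0(t):=\big\||\Dt\Cal A(t)|^m\big\|_{\Cal K},\\
\Cal R:=\Cal Q(U_0)+\Cal Q(\Cal B)-\Dx\Dt\Cal P-E.
\end{gather*}

1. For all small $d$, we have $\iint|E|^\sigma t^{-\beta}dx\,dt\le\eb'$, $|E|\le K\min\{1,t\}^\beta$ and $\|\Theta\|_{\Cal K}\le K$.

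2. As $d\to0$,
$$
\sup_{t\ge0}\Big(\|\Cal R\|_{L^\sigma}+\|J\|_{L^q}+\|\Cal P\|_{L^\infty}+\|\Dt\Cal P\|_{L^\infty}+\varkappa_0\Big)+\sup_{t\le1}\|\Cal R\|_{L^\infty}+\int_0^\infty\varkappa_0\,dt\to0.
$$

3. The function $\Cal A(0)$ is smooth, $\Dx\Dt\Cal A$ is bounded on bounded time intervals, and
$|\Dt^2\Cal A|+\|\Dx\Dt\Cal A\|_{L^\sigma}\le C_d$ for all $t\ge0$.
\end{proposition}
\begin{proof}
We fix a sum \eqref{2.H} with $\iint|H-\tilde H|^\sigma t^{-\beta}\le\eb'/4$. Below, $K$ denotes constants which may depend on $\tilde H$, but not on $d$ or $t$.

{\it Step 1. The cloud.} Split $\R^3$ into cubic cells of side $d$ and choose in each cell $L$ disjoint balls of radius $d/(2L)$. If the cell lies in $\Pi_i$ and $x_0$ is the centre of its $i$-th ball, we set on this ball
$$
\Cal B:=\omega\tilde B,\qquad\omega:=\zeta(2L|x-x_0|/d),\qquad\tilde B:=-(\operatorname{sgn}c_i)\,M_iB(t/\tau_i,|x-x_0|/\rho_i).
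$$
Elsewhere $\Cal B:=0$. The parameters are determined by
$$
\tau_i\rho_i^2M_i^q=1,\qquad4\pi M_i\rho_i=|c_i|\tau_id^3,\qquad\varsigma=M_i^{-\nu}/\tau_i.
$$
The first and the third relations give $\Cal Q(\tilde B)=0$. With $M:=d^{-6/(q-2)}\to\infty$, we have
$$
M_i\asymp M,\qquad\rho_i\asymp M^{-q/2},\qquad d/\rho_i\asymp\ell:=M^{(q+1)/3},\qquad\varsigma\to0.
$$
Suppose that $V=M^aV_0(|x-x_0|/\rho_i)\ge0$ on the balls with a given number $i$, and $V=0$ elsewhere. Then
\begin{equation}\label{2.sum}
\|V\|_{L^1}\le KM^{a-q-1}\int_0^{K\ell}V_0r^2\,dr,\qquad\|V\|_{\Cal K}\le KM^{a-q}\int_0^\infty V_0(r+r^2)\,dr.
\end{equation}
Indeed, there are $O(d^{-3})$ balls and $d^{-3}\rho_i^3\asymp M^{-q-1}$, which gives the first estimate. For the second, we use Newton's theorem. Each of the boundedly many balls within distance $2d$ of a point $x$ contributes at most $M^a\rho_i^2\int V_0r\,dr$ to the potential at $x$. The others act as point charges, and $\sum|x-x_0|^{-1}\le Kd^{-3}$.

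By \eqref{2.1}, the H\"older inequality and $q>4$,
$$
\int_0^{K\ell}|B|^qr^2\,dr\le C+C\Big(\int_1^{K\ell}r^{2-q/2}\,dr\Big)^{2/(q+2)}\le KM^{2/3}.
$$
Together with \eqref{2.2} and \eqref{2.sum}, this gives $\sup_t\|J\|_{L^q}^q\le KM^{-1/3}$. For $t\le1$, we have $|B(t/\tau_i)|+|v|\le K/(1+r)$, so $\|\Theta\|_{\Cal K}\le K$. Moreover, $|v|^m\le C(1+r)^{-m}$ and $\int_0^\infty|v|^mdt\le Cr^{-1}(1+r)^{1-m}$. Since $3<m<q$, the supremum and the integral over $\R_+$ of $\||\Dt\Cal B|^m\|_{\Cal K}$ are at most $KM^{m-q}\to0$.

{\it Step 2. The force produced by the cloud.} On each ball,
$$
\Cal Q(\Cal B)=\Cal O+\big[N(\omega\tilde B)-\omega N(\tilde B)\big],\qquad\Cal O:=-2\Nx\omega\cdot\Nx\Dt\tilde B-\Dx\omega\,\Dt\tilde B.
$$
Both terms are supported in the shells where $|x-x_0|\asymp d$. There, by \eqref{2.2},
$$
|\Dt\tilde B|+d|\Nx\Dt\tilde B|\le Kd^2,\qquad|\tilde B|\le Kd^2(1+t).
$$
By \eqref{2.1} and \eqref{2.sum}, the integral of $|\tilde B|^{q+2}$ over all the shells is at most $KM/\ell\to0$. The term in square brackets is bounded by $|\tilde B|^{q+1}+|\tilde B|^p|\Dt\tilde B|$. So it tends to zero in $L^\sigma$ uniformly for $t\ge0$, and in $L^\infty$ uniformly for $t\le1$.

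Furthermore, $|\Cal O|\le K$ for all $t$. By \eqref{2.flux}, the integral of $\Cal O$ over one ball is
$$
-\int\Nx\omega\cdot\Nx\Dt\tilde B\,dx=-c_id^3\big(\Psi(t/\tau_i)+o(1)\big),
$$
uniformly on bounded time intervals. Thus, $\Cal O+\tilde H$ is bounded and has mean $o(1)$ on every cell, except for the $O(d^{-2})$ cells which meet the boundaries of the cubes $\Pi_i$. Hence $\Cal O+\tilde H\rightharpoonup0$ and $(-\Dx)^{-1}(\Cal O+\tilde H)\to0$ in $C^1_{loc}(\R^3)$, uniformly on bounded time intervals.

{\it Step 3. Removal of the oscillations.} Let $\omega_1\in C_0^\infty(\{1<|x|<4\})$ be equal to $1$ on $\Sigma$ and let $T_1\ge2$. We define
\begin{gather*}
\Cal P(0):=0,\qquad\Dt\Cal P:=-\zeta(t/T_1)\,\omega_1\,(-\Dx)^{-1}(\Cal O+\tilde H),\\
E:=H-\tilde H+(1-\zeta(t/T_1))(\Cal O+\tilde H).
\end{gather*}
Since $|\Cal O+\tilde H|\le K$ and $\beta>1$, we can fix $T_1$ independently of $d$ so that $\iint|E|^\sigma t^{-\beta}\le\eb'$. As $E=-\tilde H$ for $t\le1$, the first assertion is proved.

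By Step 2, the functions $\Cal P$, $\Dt\Cal P$ and $-\Dx\Dt\Cal P+\zeta(t/T_1)(\Cal O+\tilde H)$ tend to zero uniformly, and $\Dt\Cal P=0$ for $t\ge T_1$. In particular, $\Cal R=\Cal Q(\Cal B)-\Cal O+o(1)$ uniformly, and the second assertion follows from Steps 1 and 2. The third follows from Lemma \ref{Lem2.bump}, since $\Cal O$, $\tilde H$ and their time derivatives are bounded on $[0,T_1]$ for fixed $d$.
\end{proof}

\section{Approximate solutions}\label{s3}

We now place a rescaled copy of $U_0+\Cal A$ in each of the annuli $A_k,\dots,A_n$ and add these copies to a given strong solution $u^*$ of \eqref{1.eq} with $\xi_{u^*}(0)\in C_0^\infty(\Omega)^2$. The functions $u^*$ and $\Dt u^*$ are bounded on $[0,1]\times\Omega$. Indeed, $H^2\subset L^\infty$, and $\Dt u^*+cu^*$ solves the heat equation with bounded initial data and the right-hand side in $L^\infty(0,1;L^2)$.

From now on, the constants $C$ may depend on the equation, $U_0$ and $u^*$, but on nothing else. For $1\le k\le n$, we write
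$$
U:=\sum_{j=k}^n(U_0)_{(j)},\qquad\la t\ra:=t+t_n.
$$
The residual $R$ of a function $\bar u$ will be measured by $\Cal D(R):=\min\{R^2|\bar u|^{-q},|R|^\sigma\}$. We have $\Cal D(R_1+R_2)\le4\Cal D(R_1)+4\Cal D(R_2)$ and, for every $a>0$,
\begin{equation}\label{3.young}
|Rw|\le a(|\bar u|+|w|)^qw^2+C_a\Cal D(R).
\end{equation}

\begin{definition}\label{Def3.app}
Let $\eb\in(0,1)$. A function $\bar u\in H^1(0,t_{k-1};H^2\cap H^1_0)\cap H^2(0,t_{k-1};L^2)$ with bounded $\Dt\bar u$ is an {\it $\eb$-approximate solution of type $(k,n)$} if the following holds for all $t\le t_{k-1}$.

1. $\|\xi_{\bar u}(0)-\xi_{u^*}(0)\|_{\Cal E}\le\eb$, $\|\Dt\bar u(t)\|_{L^m}\le C_1$ and, for all $r>0$,
\begin{equation}\label{3.A1}
\int_{\Omega\cap\{|x|<r\}}|\bar u(t)-U(t)|^q\,dx\le\eb r^{3-2q/p}+C_1r^3.
\end{equation}

2. There is a function $\varkappa$ such that, for all $\phi\in H^1_0(\Omega)$,
\begin{equation}\label{3.A2}
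\int_\Omega|\Dt(\bar u-U)(t)|^m\phi^2\le\varkappa(t)\|\Nx\phi\|^2_{L^2},\qquad\int_0^t\varkappa(s)\la s\ra^\beta ds\le\eb\la t\ra^\beta.
\end{equation}

3. The residual $R:=\Cal N(\bar u)$ satisfies
\begin{equation}\label{3.A3}
\int_0^t\Big(\int_\Omega\Cal D(R)\,dx+\|R\|_{L^1}^2\Big)ds\le\eb^2\la t\ra^\beta.
\end{equation}
\end{definition}

Here $C_1$ is the constant from the next proposition.

\begin{proposition}\label{Prop3.app}
There is $C_1$ such that, for every $\eb\in(0,1)$ and every sufficiently large $k$, there exist $\eb$-approximate solutions $\bar u^n$ of type $(k,n)$ for all $n\ge k$. Moreover, $\xi_{\bar u^n}(0)$ converges in $\Cal E$ as $n\to\infty$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{Prop2.cloud} with $\eb'=\eb^2/C$, where $C$ is large. In this proof, $K$ denotes constants which may depend on $\eb$, but not on $d$, $k$, $n$, $j$. The symbol $\eta$ denotes quantities which can be made arbitrarily small, uniformly in $n$ and $j$, by taking first $d$ small and then $k$ large. Only annuli which meet $\Omega$ are considered. In the $j$-th variables, $|u^*|+|\Dt u^*|$ is at most $C$ for all such $j$, and at most $\eta$ for $j\ge k$.

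{\it Step 1. The first approximation.} Let
$$
u^0:=u^*+\sum_{j=k}^n(U_0+\Cal A)_{(j)},\qquad\bar E:=\sum_{j=k}^nt_j^{-(q+1)/\nu}E(t/t_j,x/r_j),\qquad R^0:=\Cal N(u^0)-\bar E.
$$
The function $R^0$ vanishes outside $A_k\cup\dots\cup A_n$. By \eqref{1.resc}, on $A_j$ with $k\le j\le n$ we have, in the $j$-th variables,
\begin{equation}\label{3.R0}
R^0=\Big[\Cal R+(t_j^{2\kappa-1}\Dt^2-ct_j\Dx)(U_0+\Cal A)\Big]+N(u^0)-N(u^*)-N(U_0)-N(\Cal B).
\end{equation}
Here $t\le t_{k-1}/t_j$, so $t_j\|\Dx\Cal A\|_{L^\sigma}\le C_dt_j(1+t)\le 2C_dt_{k-1}$. Therefore, the term in square brackets is at most $\eta$ in $L^\sigma$ for all these $t$, and at most $\eta$ in $L^\infty$ for $t\le1$. Since $U_0=0$ for $t\le1$, we obtain
\begin{equation}\label{3.early}
|R^0|\le\eta(1+\Theta)\quad\text{for }t\le1.
\end{equation}
This is not yet enough for \eqref{3.A3}, which requires the residual on $A_j$ to vanish to a high order for $t\ll t_j$. We remove the early part of $R^0$ exactly by a corrector.

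{\it Step 2. The corrector.} We look for $\bar u=u^0+z$. With $y:=\Dt z+cz$,
$$
\Cal N(\bar u)=\bar E+\Dt y-\Dx y+S,\qquad S:=R^0+N(u^0+z)-N(u^0)-c\Dt z.
$$
Let $\theta\in(0,1)$ and $\chi:=\sum_{j\le n}1_{[0,\theta t_j]}(t)1_{A_j}(x)$. We define $z$ by
\begin{equation}\label{3.z}
\Dt y-\Dx y=-\chi S,\qquad y\big|_{\partial\Omega}=0,\qquad y(0)=z(0)=0.
\end{equation}
Then
\begin{equation}\label{3.R}
R=\bar E+(1-\chi)S.
\end{equation}
Problem \eqref{3.z} is locally solvable for $(y,z)$ in $L^\infty$ by the contraction principle. The bounds below extend the solution to $[0,t_{k-1}]$, and parabolic regularity then puts $\bar u$ in the required class.

Let $\varpi(t):=\sup_{s\le t,\,x\in\Omega}|x|^{2/p}|z(s,x)|$ and assume that $\varpi\le1$. On $A_j$, we have $|z|\le\varpi$ in the $j$-th variables. We write $S=(f(\bar u)-c)y+S'$, where
$$
S'=R^0-c(f(\bar u)-c)z+(f(\bar u)-f(u^0))\Dt u^0+g(\bar u)-g(u^0).
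$$
By \eqref{3.early}, $\chi|S'|\le C(\eta+\varpi)(1+\Theta)$ on $A_j$ in the $j$-th variables. The Newton potential of $(1+\Theta)1_{A_0}$ is at most $K/(1+|x|)$. Hence, in the original variables,
$$
\chi|S'|\le(\eta+\varpi)\sum_{j\le n}1_{[0,\theta t_j]}(t)V_j(x),\qquad(-\Dx)^{-1}V_j\le\frac{Kr_j^{1-2/p}}{t_j(r_j+|x|)},\qquad\|V_j\|_{L^1}\le\frac{Kr_j^{1-2/p}}{t_j},
$$
where $V_j\ge0$ is supported in $A_j$. Since $f\ge0$, the comparison principle gives
\begin{equation}\label{3.duh}
|y(t)|\le e^{ct}\int_0^te^{(t-s)\Dx}(\chi|S'|)(s)\,ds,
\end{equation}
with the heat semigroup of $\R^3$. Integrating in time and using $\int_0^\infty e^{s\Dx}ds=(-\Dx)^{-1}$, we get
$$
|z(t,x)|\le\int_0^t|y|\,ds\le K\theta(\eta+\varpi)\sum_j\frac{r_j^{1-2/p}}{r_j+|x|}\le K\theta(\eta+\varpi)|x|^{-2/p}.
$$
The last constant $K$ does not depend on $\theta$. We fix $\theta$ with $K\theta\le1/2$. By continuity, $\varpi\le\eta$ on the whole interval of existence, that is,
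\begin{equation}\label{3.zb}
|z|\le\eta|x|^{-2/p}.
\end{equation}

We return to \eqref{3.duh}. For $t\le2t_j$, we estimate the contribution of $V_j$ by its Newton potential. For $t>2t_j$, we use its $L^1$-norm and the fact that the heat kernel is then at most $Ct^{-1}(\sqrt t+|x|)^{-1}$, since $t-s\ge t/2$ and $r_j\le t^\kappa\le\sqrt t$. This gives
$$
|y(t,x)|\le\eta\sum_{j\le n}\frac{r_j^{1-2/p}}{(t+t_j)(r_j+t^\kappa+|x|)}.
$$
Since $m>3$, the $j$-th term is at most $Ct_j^{1-1/m}/(t+t_j)$ in $L^{3m/2}$ and at most $Cr_j^{(3-2q/p)/m}$ in $L^m$. Summing the geometric series, we arrive at
\begin{equation}\label{3.yb}
\|y(t)\|_{L^\infty}\le\eta\la t\ra^{-1-1/\nu},\qquad\|y(t)\|_{L^{3m/2}}^m\le\eta\la t\ra^{-1},\qquad\|y(t)\|_{L^m}\le\eta.
\end{equation}

{\it Step 3. Conditions 1 and 2.} We have $\xi_{\bar u}(0)=\xi_{u^*}(0)+\sum_{j=k}^n\xi_{\Cal A_{(j)}}(0)$ and
$$
\|\Nx\Cal A_{(j)}(0)\|^2_{L^2}+\|\Cal A_{(j)}(0)\|_{L^{q+2}}^{q+2}+\|\Dt\Cal A_{(j)}(0)\|^2_{L^2}\le C_d\big(t_j^\beta+t_j^{\beta-1}+t_j^{\beta+2\kappa-2}\big).
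$$
As $\beta>1$, the series converges in $\Cal E$, and its partial sums are small for large $k$. Estimate \eqref{3.A1} and the bound of $\|\Dt\bar u\|_{L^m}$ follow by scaling from Proposition \ref{Prop2.cloud}, \eqref{3.zb} and \eqref{3.yb}. Only $u^*$ and $U$ give contributions which are not small, so $C_1$ is independent of $\eb$.

Since $m<p$, estimate \eqref{3.zb} bounds $z$ in $L^{3m/2}$. By \eqref{2.kato}, \eqref{3.yb} and the Sobolev inequality, we may take
$$
\varkappa(t)=C\Big(1+\eta\la t\ra^{-1}+\sum_{j=k}^nt_j^{-1}\varkappa_0(t/t_j)\Big).
$$
The integral of the sum over $[0,t_n]$ is at most $C\sup\varkappa_0$. For $s\ge t_n$, we use $\la s\ra\le2s$ and
$$
\sum_j\int_0^tt_j^{-1}\varkappa_0(s/t_j)s^\beta\,ds=\int_0^\infty\varkappa_0(s)\sum_{j:\,t_js\le t}(t_js)^\beta\,ds\le Ct^\beta\int_0^\infty\varkappa_0\,ds.
$$
Thus, $\int_0^t\varkappa\la s\ra^\beta ds\le(Ct_{k-1}+\eta)\la t\ra^\beta$, which gives \eqref{3.A2}.

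{\it Step 4. The residual.} The same summation gives
\begin{equation}\label{3.E}
\int_0^t\!\!\int_\Omega|\bar E|^\sigma\le Ct^\beta\iint|E|^\sigma s^{-\beta}\,dx\,ds\le C\eb't^\beta,\qquad
\|\bar E(t)\|_{L^1}\le K\sum_jt_j^{\beta-1}\min\Big\{1,\frac t{t_j}\Big\}^\beta\le Kt^{\beta-1}.
\end{equation}
It remains to estimate $S$ on the annuli where $\chi(t)=0$. There $t_j\le\la t\ra/\theta$. So \eqref{3.zb} and \eqref{3.yb} give $|z|+|\Dt z|\le\eta$ in the $j$-th variables, in which we now work. If $j<k$ or $j>n$, then $|S|\le\eta$.

If $k\le j\le n$, then $\bar u=\Cal B+Z$, where $Z-U_0$ and its time derivative are bounded by $\eta$. In particular, $|Z|+|\Dt Z|\le C'$ for some $C'\ge1$. By \eqref{3.R0}, $S$ differs by at most $\eta$ in $L^\sigma$ from
$$
\Cal C:=N(\Cal B+Z)-N(\Cal B)-N(Z),\qquad|\Cal C|\le C\big(|\Cal B|+|\Cal B|^q+(1+|\Cal B|^{p-1})|\Dt\Cal B|\big).
$$
Where $|\Cal B|\le2C'$, we have $\Cal D(\Cal C)\le CJ^\sigma$. Elsewhere, $|\bar u|\ge|\Cal B|/2$ and, since $p<q<2p-2$,
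$$
\Cal D(\Cal C)\le C\big(|\Cal B|^q+|\Cal B|^{2p-2-q}|\Dt\Cal B|^2\big)\le CJ^q.
$$
Thus, $\Cal D(\Cal C)+|\Cal C|\le C(J+J^q)$, and in all cases the integral of $\Cal D(S)+|S|$ over the annulus is at most $\eta$. Returning to the original variables and summing over $t_j\le\la t\ra/\theta$, we get
$$
\int_\Omega(1-\chi)\big(\Cal D(S)+|S|\big)\,dx\le\eta\la t\ra^{\beta-1}.
$$
Together with \eqref{3.R} and \eqref{3.E}, this bounds the left-hand side of \eqref{3.A3} by $(C\eb'+\eta+Kt_{k-1}^{\beta-1})\la t\ra^\beta$, and the proposition is proved.
\end{proof}

\section{Main estimate}\label{s4}

In this section, we show that the unstable coordinates of exact solutions near $\bar u$ evolve almost linearly. Let $\bar u$ be an $\eb$-approximate solution of type $(k,n)$. Fix $\omega_0\in C_0^\infty(\Omega)$ which equals $1$ near the origin. For $\alpha\in\R^{\Cal Y}$, let $u=\bar u+w$ be the strong solution of \eqref{1.eq} with
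\begin{equation}\label{4.data}
w(0)=\omega_0\phi^\alpha_{(n)},\qquad\Dt w(0)=-cw(0).
\end{equation}
We extend $w$ by zero outside $\Omega$ and set $\varrho:=|\bar u|+|w|$, $v:=\Dt w+cw$,
$$
\Cal H(t):=\|\Nx w(t)\|_{L^2}^2+\int_\Omega\varrho^pw^2(t)+\int_0^t\!\!\int_\Omega\varrho^qw^2,\qquad X(t):=\sup_{s\le t}\la s\ra^{-\beta}\Cal H(s).
$$
By scaling and the Sobolev inequality,
\begin{equation}\label{4.U}
\int|\Dt U(t)|^m\phi^2\le C\la t\ra^{-1}\|\Nx\phi\|_{L^2}^2,\qquad\phi\in\dot H^1.
\end{equation}

\begin{lemma}\label{Lem4.main}
Let $k$ be large enough and $|\alpha|\le1$. Then, for $t\le t_{k-1}$,
\begin{gather}
\la t\ra^{-\beta}\Cal H(t)\le C_2\Big(|\alpha|^2+\eb^2+\eb X(t)+\la t\ra^{-\beta}\int_0^t\!\!\int_\Omega|\Dt U|^mw^2\Big),\label{4.main}\\
\|v(t)\|^2_{L^{6/5}}\le Ct^{1/2}\la t\ra^\beta\big(X(t)+\eb^2\big),\label{4.v}
\end{gather}
where the constants and the lower bound for $k$ are independent of $\bar u$, $\eb$ and $n$, and the constants are independent of $k$.
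\end{lemma}
\begin{proof}
By \eqref{3.A1} and the H\"older inequality, $\int_{|x|<r}|\bar u(0)|^p\le Cr$. Moreover, $|w(0)|\le C|\alpha|r_n^{1-2/p}/(r_n+|x|)$. Summing over dyadic shells, we find $\Cal H(0)\le C|\alpha|^2t_n^\beta$. Also $\|\xi_u(0)\|_{\Cal E}\le C$, so the energy equality for $u$ and \eqref{3.A1} give $\|\varrho(t)\|_{L^q}\le C$.

The difference $w$ solves
\begin{equation}\label{4.w}
\Dt^2w-\Dt\Dx w-c\Dx w+\Dt(F(u)-F(\bar u))+g(u)-g(\bar u)=-R.
\end{equation}
We multiply this equation by $w$. Let $\Phi:=\int_{\bar u}^u(s-\bar u)f(s)\,ds$. Then
\begin{gather*}
w\,\Dt(F(u)-F(\bar u))=\Dt\Phi+\Dt\bar u\,\big[F(u)-F(\bar u)-f(\bar u)w\big],\\
w\,\Dt^2w=\Dt(vw)-v^2+c^2w^2.
\end{gather*}
By homogeneity, $\Phi\asymp\varrho^pw^2$ and $(g(u)-g(\bar u))w\asymp\varrho^qw^2$. The square bracket is bounded by $C\varrho^{p-1}w^2$. By the last relation in \eqref{1.exp},
\begin{equation}\label{4.young}
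|\Dt\bar u|\varrho^{p-1}\le a\varrho^q+C_a|\Dt\bar u|^m\qquad\text{for every }a>0.
\end{equation}
Using also \eqref{3.young}, we obtain, for some $c_0>0$,
\begin{equation}\label{4.dif}
\frac d{dt}\int_\Omega\Big(\frac12|\Nx w|^2+\Phi+vw\Big)+c_0\int_\Omega(1+\varrho^q)w^2\le\|v\|^2_{L^2}+C\int_\Omega\big(|\Dt\bar u|^mw^2+\Cal D(R)\big).
\end{equation}

To estimate $v$, we rewrite \eqref{4.w} as
$$
\Dt v-\Dx v+(f(u)-c)v=c(f(u)-c)w-(f(u)-f(\bar u))\Dt\bar u-(g(u)-g(\bar u))-R,\qquad v(0)=0.
$$
By \eqref{4.young}, the right-hand side is bounded by $C(1+\varrho^q+|\Dt\bar u|^m)|w|+|R|$, and the coefficient of $|w|$ is bounded in $L^1$. The heat semigroup maps $L^1$ to $L^{6/5}$ and to $L^2$ with the norms $Ct^{-1/4}$ and $Ct^{-3/4}$. Hence the comparison principle and the Cauchy--Schwarz inequality give
\begin{equation}\label{4.vv}
\|v(t)\|_{L^{6/5}}^2+\int_0^t\|v\|_{L^2}^2\,ds\le Ct^{1/2}\int_0^t\Big(\int_\Omega(1+\varrho^q+|\Dt\bar u|^m)w^2\,dx+\|R\|_{L^1}^2\Big)ds.
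\end{equation}
Together with \eqref{3.A2}, \eqref{3.A3} and \eqref{4.U}, this proves \eqref{4.v}.

We now integrate \eqref{4.dif} and use $|\int vw|\le\frac14\|\Nx w\|^2_{L^2}+C\|v\|^2_{L^{6/5}}$ and \eqref{4.vv}. For large $k$, the factor $t^{1/2}$ is small, so the term with $(1+\varrho^q)w^2$ is absorbed by the left-hand side. Therefore,
$$
\Cal H(t)\le C\Big(\Cal H(0)+\eb^2\la t\ra^\beta+\int_0^t\!\!\int_\Omega|\Dt\bar u|^mw^2\Big),
$$
and \eqref{4.main} follows from \eqref{3.A2}.
\end{proof}

The last term of \eqref{4.main} does not involve the bumps and is compact. This allows us to control it through the linear problem. We write $\alpha_n:=\alpha$ and $\alpha_j:=\alpha_j(w)$ for $j<n$.

\begin{proposition}\label{Prop4.step}
There is a constant $C_*$ with the following property. For every $\vartheta>0$, there exist $\delta,\eb\in(0,1)$ and $k_*$ such that, for every $\eb$-approximate solution of type $(k,n)$ with $k\ge k_*$ and every $|\alpha|\le\delta$:

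1. $X(t_n)\le C_*\delta^2$.

2. If $k\le j\le n$, $X(t_j)\le C_*\delta^2$ and $|\alpha_j|\le\delta$, then
\begin{equation}\label{4.step}
X(t_{j-1})\le C_*\delta^2,\qquad|\alpha_{j-1}-\Lambda\alpha_j|\le\vartheta\delta.
\end{equation}
\end{proposition}
\begin{proof}
We take $C_*:=C_2(4+C_3)$, where $C_3$ is the constant in \eqref{4.C3} below, and $\eb=\delta^2$, $k_*\ge1/\delta$. Since $U=0$ on $[0,t_n]$, the first assertion follows from \eqref{4.main} for small $\delta$.

Suppose that the second one fails along a sequence $\delta\to0$. We do not indicate the dependence of $\bar u$, $k$, $n$, $j$, $\alpha$ on $\delta$. By \eqref{4.main}, \eqref{4.U} and the Gronwall inequality on $[t_j,t_{j-1}]$,
\begin{equation}\label{4.rough}
X(t_{j-1})\le C(1+C_*)\delta^2.
\end{equation}
Passing to a subsequence, we may assume that $\alpha/\delta$ converges and that $n-j\to n'\in\{0,1,\dots,\infty\}$.

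We now pass to the $j$-th variables, so that $t\in[0,T]$ and the domains exhaust $\R^3$. Put
$$
W_\delta:=w/\delta,\qquad a_\delta:=\int_0^1f(\bar u+sw)\,ds,\qquad b_\delta:=\int_0^1g'(\bar u+sw)\,ds,\qquad U':=\sum_{0\le i\le n'}(U_0)_{(i)}.
$$
By \eqref{4.rough},
\begin{equation}\label{4.bd}
\|\Nx W_\delta(t)\|_{L^2}^2+\int a_\delta W_\delta^2(t)+\int_0^t\!\!\int b_\delta W_\delta^2\le C(1+C_*)(t+t_{n-j})^\beta.
\end{equation}
The same estimate shows that $w\to0$ in $L^\infty(0,T;L^{p+2})\cap L^{q+2}((0,T)\times\R^3)$. By \eqref{3.A1} and $j\to\infty$, we have $\bar u\to U'$ in $L^q_{loc}$ uniformly in $t$. Hence $a_\delta(t)\to f(U'(t))$ in $L^1_{loc}(\R^3)$ for every $t$, and $b_\delta\to g'(U')$ in $L^1_{loc}([0,T]\times\R^3)$.

We integrate \eqref{4.w} in time and test it with $\phi\in C_0^\infty(\R^3)$. By \eqref{4.v} and \eqref{4.rough}, the terms coming from $\Dt w=v-cw$ and from $c\Dx w$ are $O(\delta(t_j^{1/4}+r_j^2+t_j))$. Applying \eqref{3.young} with $\eb\phi$ in place of $w$ and using \eqref{3.A3}, we see that the term with $R$ is $O(\eb)$. Thus, in the sense of distributions,
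\begin{equation}\label{4.lim}
(-\Dx+a_\delta(t))W_\delta(t)+\int_0^tb_\delta W_\delta\,ds=(-\Dx+a_\delta(0))W_\delta(0)+o(1).
\end{equation}

Let us pass to the limit. The functions $W_\delta(0)$ converge weakly to zero if $n'=\infty$, and to $\phi_{(n')}^{\lim\alpha/\delta}$ otherwise. Along a subsequence, $b_\delta^{1/2}W_\delta$ converges weakly in $L^2$, while $b_\delta^{1/2}$ converges strongly in $L^2_{loc}$. So the integral in \eqref{4.lim} converges for every $t$. Next, fix $t$ and suppose that $W_\delta(t)\rightharpoonup W_*$ in $\dot H^1$ along a further subsequence. The same factorization and the Rellich theorem give $a_\delta W_\delta(t)\to f(U'(t))W_*$ in distributions. This also applies to $t=0$, where $U'=0$. Therefore, \eqref{4.lim} determines $(-\Dx+f(U'(t)))W_*$, and hence $W_*$, uniquely.

Consequently, for every $t$, the functions $W_\delta(t)$ converge to some $W(t)$ weakly in $\dot H^1$ and strongly in $L^2_{loc}$. The weak limit of $b_\delta^{1/2}W_\delta$ is then $g'(U')^{1/2}W$. By \eqref{4.bd} and \eqref{4.lim}, $W$ satisfies the assumptions of Proposition \ref{Prop1.lin} with $n'$ in place of $n$. Moreover,
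$$
\alpha_0(W)=\lim\alpha_j/\delta,\qquad\alpha_{-1}(W)=\lim\alpha_{j-1}/\delta,\qquad|\alpha_0(W)|\le1.
$$
That proposition gives $\alpha_{j-1}-\Lambda\alpha_j=o(\delta)$ and $\|\Nx W(t)\|_{L^2}^2\le C_0(t+t_{n'})^\beta$. By \eqref{4.U}, \eqref{4.bd} and dominated convergence in $t$,
\begin{equation}\label{4.C3}
\lim\int_0^T\!\!\int|\Dt U|^mW_\delta^2=\int_0^T\!\!\int|\Dt U'|^mW^2\le CC_0\int_0^T(t+1)^{\beta-1}dt=:C_3.
\end{equation}
The constant $C_3$ does not depend on $C_*$. In the original variables, \eqref{4.main} now yields
$$
\sup_{t\in[t_j,t_{j-1}]}\la t\ra^{-\beta}\Cal H(t)\le\big(C_2(1+C_3)+o(1)\big)\delta^2.
$$
Thus, both inequalities in \eqref{4.step} hold for small $\delta$, which is a contradiction.
\end{proof}

\section{Non-uniqueness}\label{s5}

We are now in a position to prove the main result. It remains to choose the perturbation at the smallest scale so that the unstable coordinates take a prescribed value at a fixed time.

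\begin{proof}[Proof of Theorem \ref{Th0.main}]
Let $\lambda_*>1$ be the smallest modulus of the entries of $\Lambda$ and let $\vartheta:=(\lambda_*-1)/2$. We take $\delta$, $\eb$ and $k_*$ from Proposition \ref{Prop4.step}. Its conclusion remains true if $\eb$ is decreased. We then take $k\ge k_*$ and $\bar u^n$ from Proposition \ref{Prop3.app} and set
$$
\xi_0:=\lim_{n\to\infty}\xi_{\bar u^n}(0).
$$
Since $\|\xi_0-\xi_{u^*}(0)\|_{\Cal E}\le\eb$ and $C_0^\infty(\Omega)^2$ is dense in $\Cal E$, such points form a dense set.

Given $\tau>0$, we fix $j_0\ge k$ with $t_{j_0}\le\tau$. Let $n>j_0$ and let $\alpha^*\in\R^{\Cal Y}$ satisfy $|\alpha^*|\le\delta/2$. We claim that $\alpha_{j_0}=\alpha^*$ for some $\alpha$ in \eqref{4.data} with $|\alpha|\le\delta/2$.

The coordinates $\alpha_j$ are continuous functions of $\alpha\in\R^{\Cal Y}$. We define their truncated versions by
$$
\tilde\alpha_n:=\alpha,\qquad\tilde\alpha_{j-1}:=\Lambda\tilde\alpha_j+\pi_j\,(\alpha_{j-1}-\Lambda\alpha_j),\qquad\pi_j:=\prod_{i=j}^n\zeta(|\alpha_i|/\delta),\qquad j_0<j\le n.
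$$
If $\pi_j\ne0$, then $|\alpha_i|\le\delta$ for $j\le i\le n$, and Proposition \ref{Prop4.step} applies successively to $n,n-1,\dots,j$. Hence, for every $\alpha$,
\begin{equation}\label{5.1}
|\tilde\alpha_{j-1}-\Lambda\tilde\alpha_j|\le\vartheta\delta.
\end{equation}
So the map $\alpha\mapsto\tilde\alpha_{j_0}$ is a bounded continuous perturbation of the invertible linear map $\Lambda^{n-j_0}$. By the Brouwer theorem, it takes the value $\alpha^*$ at some $\alpha$. For this $\alpha$, estimate \eqref{5.1} gives $|\tilde\alpha_j|\le(|\tilde\alpha_{j-1}|+\vartheta\delta)/\lambda_*$. Induction upwards from $j_0$ shows that $|\tilde\alpha_j|\le\delta/2$ for all $j$. Induction downwards from $n$ then shows that $\pi_j=1$ and $\tilde\alpha_j=\alpha_j$. The claim is proved.

Let $u^{n,\alpha^*}$ be the corresponding strong solution. By \eqref{4.data},
$$
\|w(0)\|^2_{H^1}+\|\Dt w(0)\|_{L^2}^2+\|w(0)\|_{L^{q+2}}^{q+2}\le Ct_n^{\beta-1}\to0,
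$$
so its initial data converge to $\xi_0$ in $\Cal E$. By \eqref{3.A1}, the vectors $\alpha_{j_0}(\bar u^n)$ are bounded. We pass to a subsequence, independent of $\alpha^*$, along which they converge to some $\bar\alpha$.

Strong solutions satisfy \eqref{0.en} with equality. Therefore, for every $\alpha^*$, a further subsequence of $u^{n,\alpha^*}$ converges in $C_{loc}(\R_+,L^2)$ to a function $u^{\alpha^*}$. Since the sequence is bounded in $L^\infty(\R_+,L^{q+2})$ and $p<q$, the terms $F(u)$, $g(u)$ and $|u|^{p/2}u$ converge in $C_{loc}(\R_+,L^1)$. So we may pass to the limit in the equation, written with $\Dt F(u)$ in place of $f(u)\Dt u$. Its time-integrated form shows that $\xi_u(t)$ converges weakly in $\Cal E$ for every $t$, and that the limit is weakly continuous and equals $\xi_0$ at $t=0$. Inequality \eqref{0.en} follows by lower semicontinuity, because $f(u)^{1/2}\Dt u$ is a constant multiple of $\Dt(|u|^{p/2}u)$.

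Thus, $u^{\alpha^*}$ is a global energy solution with the initial data $\xi_0$, and
$$
\alpha_{j_0}(u^{\alpha^*})=\bar\alpha+\alpha^*.
$$
Different vectors $\alpha^*$ therefore give solutions which differ at the time $t_{j_0}\le\tau$. The theorem is proved.
\end{proof}

\begin{remark}
The initial displacement constructed above is smooth away from one point and is $O(|x|^{-2/p})$ near it. For $h=0$, the choice $u^*=0$ gives non-uniqueness for data with arbitrarily small energy, supported in an arbitrarily small ball. The proof gives the energy inequality \eqref{0.en} only. We do not know whether these solutions satisfy the energy equality, or whether two energy solutions can separate for the first time at a positive moment.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABC}
D. Albritton, E. Bru\'e and M. Colombo. {\it Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math., 196 (2022) 415--455.

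\bibitem{CC}
A. Carvalho and J. Cholewa. {\it Attractors for strongly damped wave equations with critical nonlinearities}, Pacific J. Math., 207 (2002) 287--310.

\bibitem{CM}
D. Cioranescu and F. Murat. {\it A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 45--93.

\bibitem{CP}
M. Coiculescu and S. Palasek. {\it Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.

\bibitem{Da}
C. Dafermos. {\it The second law of thermodynamics and stability}, Arch. Rational Mech. Anal., 70 (1979) 167--179.

\bibitem{GHLL}
I. Glogi\'c, M. Hofmanov\'a, T. Lange and E. Luongo. {\it Non-uniqueness of mild solutions to supercritical heat equations}, arXiv:2501.17032.

\bibitem{HQSZ}
T. Hou, X. Qin, P. Song and W. Zhang. {\it A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations}, arXiv:2611.06117.

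\bibitem{JS}
H. Jia and V. \v Sver\'ak. {\it Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal., 268 (2015) 3734--3766.

\bibitem{KZ09}
V. Kalantarov and S. Zelik. {\it Finite-dimensional attractors for the quasi-linear strongly-damped wave equation}, J. Differential Equations, 247 (2009) 1120--1155.

\bibitem{KZ15}
V. Kalantarov and S. Zelik. {\it A note on a strongly damped wave equation with fast growing nonlinearities}, J. Math. Phys., 56 (2015) 011501; arXiv:1405.2707.

\bibitem{Kh}
A. Khanmamedov. {\it Global attractors for strongly damped wave equations with displacement dependent damping and nonlinear source term of critical exponent}, Discrete Contin. Dyn. Syst., 31 (2011) 119--138.

\bibitem{PS}
V. Pata and M. Squassina. {\it On the strongly damped wave equation}, Commun. Math. Phys., 253 (2005) 511--533.

\bibitem{PZ}
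V. Pata and S. Zelik. {\it Smooth attractors for strongly damped wave equations}, Nonlinearity, 19 (2006) 1495--1506.

\bibitem{Vi}
M. Vishik. {\it Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid}, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440.

\bibitem{We}
G. Webb. {\it Existence and asymptotic behavior for a strongly damped nonlinear wave equation}, Canad. J. Math., 32 (1980) 631--643.

\bibitem{Wi}
N. Wiener. {\it Tauberian theorems}, Ann. of Math., 33 (1932) 1--100.

\end{thebibliography}
\end{document}
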